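\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Irreducibility of Discrete Schlesinger Systems]{Discrete Schlesinger Transformations, their Galois Groupoid, and Irreducibility of Higher-Order Difference Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterating a Schlesinger transformation of a Fuchsian system with $2g$ accessory parameters gives a nonlinear difference system of order $2g$. For $g=1$ it is a difference Painlev\'e equation. We prove that for $g\geq2$ its Galois groupoid is the full symplectic groupoid. This holds for every non-scalar Schlesinger transformation and every position of the poles, for \emph{all} characteristic indices when the spectral type has no multiplicities, and for generic indices when the spectral type is any basic one. It follows that a generic solution cannot be obtained from linear equations, abelian functions and nonlinear equations of lower order, and that it satisfies no algebraic differential equation. The proof rests on formal flat coordinates near the autonomous limit, whose monodromy is that of the spectral curves.
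\end{abstract}

\maketitle

\section{Introduction}

A Schlesinger transformation is a rational gauge transformation of a Fuchsian system that shifts its characteristic indices by integers \cite{JM}. Its iterates define a non-autonomous birational dynamic on the space of accessory parameters. When this space has dimension two, one obtains difference Painlev\'e equations from the list of H.~Sakai \cite{Sa}. P.~Boalch \cite{Bo} identified the Fuchsian systems behind the purely discrete members of that list. A.~Dzhamay, H.~Sakai and T.~Takenawa \cite{DST} wrote the evolution equations of elementary transformations in any dimension, put them in Hamiltonian form, and carried out two reductions to difference Painlev\'e equations. The resulting \emph{discrete Schlesinger systems} are the natural higher-order analogues of these equations.

The Painlev\'e equations were introduced in order to define new functions, so the first thing to ask about an analogue is whether it does. A discrete Schlesinger system could have a first integral, decouple into equations of second order, become linear, or be the time-one map of an algebraic differential equation. For the differential Painlev\'e equations such questions were studied by K.~Nishioka and H.~Umemura, see \cite{Um}, and algebraic relations between solutions by J.~Nagloo and A.~Pillay \cite{NP}. All hidden algebraic structures of a dynamical system are recorded by the Galois groupoid of B.~Malgrange \cite{Ma}. It was computed for $P_{\mathrm I}$ by G.~Casale \cite{Ca} and for $P_{\mathrm{VI}}$ by S.~Cantat and F.~Loray \cite{CL}. In the discrete case, S.~Nishioka \cite{Ni} introduced a notion of irreducibility, which he verified for several equations. G.~Casale and D.~Davy \cite{CD} computed the groupoid of discrete Painlev\'e equations with general parameters from their continuous limits. These discrete results concern equations of second order.

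In this paper we compute the Galois groupoid of discrete Schlesinger systems of every order $2g\geq4$. We show that the independent variable and the symplectic form are the only structures they preserve (Theorem~\ref{thm:main}). For spectral types without multiplicities there are no exceptional parameters at all: the matrix size, the poles, the indices and the non-scalar shift are arbitrary. For the other basic spectral types we assume that the indices are generic. We deduce that generic solutions are irreducible, that they are differentially transcendental, and that they are algebraically independent as soon as they are pairwise independent (Theorem~\ref{thm:solutions}). The braid group, which drives the argument of \cite{CL}, is not available here, since the poles are fixed and there may be only three of them. Our proof has three steps.

First, we pass to the autonomous limit, an idea going back to R.~Garnier \cite{Ga}. There a Schlesinger transformation becomes a translation on the Jacobians of spectral curves. Viewing these curves on a rational surface, as in the work of E.~Rains \cite{Ra}, we show that their monodromy is Zariski dense in $\Sp_{2g}$ and that the translation has dense orbits.

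Next, we construct canonical formal flat coordinates near a Jacobian. They are formal counterparts of the WKB coordinates of \cite{GMN}, and the first-order computation behind them is the abelianization of connections used by D.~Arinkin \cite{Ar}. No asymptotic analysis is needed.

Finally, we show that any invariant rational tensor is flat in these coordinates, so that it is constrained by the monodromy. The flat structure itself cannot be rational, because it does not extend across a nodal spectral curve.

Section~\ref{sec:prelim} contains the definitions and the statements. The three steps occupy Sections~\ref{sec:curves}, \ref{sec:limit} and~\ref{sec:groupoid}. Section~\ref{sec:solutions} derives the consequences for solutions, Section~\ref{sec:examples} gives examples, and the last section lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fuchsian Systems and Accessory Parameters}
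Fix distinct points $z_1,\dots,z_n\in\CC$ and consider $m\times m$ systems
\begin{equation}\label{eq:fuchs}
\frac{d\mathbf Y}{dz}=\bA(z)\mathbf Y,\qquad \bA(z)=\sum_{i=1}^n\frac{\bA_i}{z-z_i},\qquad \sum_i\bA_i=\mathbf 0 .
\end{equation}
Thus $n$ counts all singular points, and $\infty$ is regular. A \emph{spectral type} is a collection of partitions $m=\sum_jm_{ij}$, one for each $i$. The \emph{characteristic indices} range over the space $\Theta$ of all $\theta=(\theta_{ij})$ satisfying the Fuchs relation $\sum m_{ij}\theta_{ij}=0$. Put
\[
2g=(n-2)m^2-\sum_{i,j}m_{ij}^2+2 .
\]
The spectral type is \emph{basic} if the $m_{ij}$ have no common divisor and
\begin{equation}\label{eq:basic}
\sum_i\max_jm_{ij}\leq(n-2)m .
\end{equation}
Additions and middle convolutions reduce every realizable non-rigid type with coprime multiplicities to a basic one \cite{Os}.

\begin{assumption}\label{ass}
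Throughout the paper $g\geq2$, and one of the following holds.
\begin{enumerate}[(A)]
\item All $m_{ij}=1$, and $\theta\in\Theta$ is arbitrary.
\item The spectral type is basic, and $\theta$ is a generic point of $\Theta$ over $\mathbb Q(z_1,\dots,z_n)$. That is, all algebraic relations among the $\theta_{ij}$ over this field follow from the Fuchs relation.
\end{enumerate}
\end{assumption}

In case (A) we have $2g-2=m((n-2)m-n)$, so \eqref{eq:basic} holds and is strict.

For $\rho\in\Theta$ let $O_i(\rho)$ be the set of matrices with characteristic polynomial $\prod_j(y-\rho_{ij})^{m_{ij}}$ and minimal polynomial $\prod_j(y-\rho_{ij})$. In case (B) we use it only when the $\rho_{ij}$ are distinct for each $i$. In both cases it is a single conjugacy class, and these classes form a smooth family in $\rho$. The \emph{space of accessory parameters} $M_\rho$ consists of irreducible systems \eqref{eq:fuchs} with $\bA_i\in O_i(\rho)$, up to conjugation. By W.~Crawley-Boevey \cite{CB1,CB2}, it is either empty or smooth and irreducible of dimension $2g$, and for a basic type it is non-empty whenever $\rho$ satisfies no integral linear relation other than multiples of the Fuchs relation. It carries the symplectic form $\omega$ obtained by reduction from the product of the classes $O_i(\rho)$.

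\subsection{Schlesinger Transformations}\label{sub:T}
An \emph{$\hbar$-connection} is a vector bundle $E$ on $\PP^1$ of rank $m$ and degree $0$ with a map
\[
\nabla:E\to E\otimes\Omega^1(z_1+\dots+z_n),\qquad \nabla(fe)=f\nabla e-\hbar\,e\otimes df .
\]
It is \emph{irreducible} if it preserves no proper non-zero subbundle. For $\hbar=0$ it is a Higgs bundle. The system \eqref{eq:fuchs} is the $1$-connection $\bA\,dz-d$ on the trivial bundle.

Fix an integral vector $v\in\Theta$, the \emph{shift}. We always assume that it is \emph{non-scalar}: $v_{ij}\neq v_{ij'}$ for some $i,j,j'$. Scalar shifts only multiply $\mathbf Y$ by a rational function. Fix also an integer $\nu>2\max|v_{ij}|$.

Suppose that the residues of $\nabla$ lie in $O_i(\rho)$, and that $\rho_{ij}-\rho_{ij'}\neq k\hbar$ for integers $|k|<\nu$ whenever $v_{ij}\neq v_{ij'}$. Group the indices at $z_i$ according to the value $c=v_{ij}$. There is a local frame in which the matrix of $(z-z_i)\nabla$ is block diagonal for this grouping modulo $(z-z_i)^\nu$. It is unique up to changes that are block diagonal to the same order. Multiply the frame vectors of the block $c$ by $(z-z_i)^{-c}$. Doing so at every pole gives a new $\hbar$-connection $T(E,\nabla)$, with residues in $O_i(\rho+\hbar v)$. The construction works in families, and the shift $-v$ gives its inverse. When $\hbar=1$ and both bundles are trivial, it is the Schlesinger transformation $\bar{\mathbf Y}=\mathbf R(z)\mathbf Y$. The elementary transformations of \cite{DST} are those for which $v$ has two non-zero entries, $1$ and $-1$.

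Let $X$ be the family of the spaces $M_{\theta+sv}$ over a Zariski open subset of the $s$-line. The \emph{discrete Schlesinger system} is the map
\[
T:X\dashrightarrow X,\qquad s\circ T=s+1 .
\]
It will follow from Lemma~\ref{lem:family} that $X$ is non-empty and that $T$ is birational.

The map $T$ preserves $\omega$. We recall the argument, cf.~\cite{Kr}. Put $\mathcal D=d/dz-[\bA,\cdot\,]$. For non-resonant indices, a tangent vector can be written near $z_i$ as $\delta\bA=\mathcal D\mathbf X_i$ with $\mathbf X_i$ holomorphic, and
\[
\omega(\delta_1,\delta_2)=\sum_i\operatorname{res}_{z_i}\operatorname{tr}\big(\mathbf X_i^{(1)}\delta_2\bA\big)dz .
\]
Up to conjugation by $\mathbf R$, the transformation adds the rational matrix $\mathbf W=\mathbf R^{-1}\delta\mathbf R$ to every $\mathbf X_i$, and adds $\mathcal D\mathbf W$ to $\delta\bA$. By integration by parts and the residue theorem, the sum does not change. The resonant case follows by continuity.

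\subsection{The Galois Groupoid}
Let $V=\CC^{2g}$ with its standard symplectic form. A \emph{frame} at a point of $X$ is a formal isomorphism from $(\CC\times V,0)$, with coordinates $(t,x)$, to $X$, such that $s=\mathrm{const}+t$ and the map is symplectic in $x$. The $N$-jets of frames form a principal bundle $\cP_N\to X$. Its structure group $G_N$ is connected and consists of $N$-jets of maps $(t,x)\mapsto(t,\varphi(t,x))$ that fix the origin and are symplectic in $x$. We write $\cP_0$ for the $\Sp(V)$-bundle of symplectic bases of the tangent spaces to the fibers of $s$.

The map $T$ acts on each $\cP_N$. Its \emph{Galois groupoid} consists of the local transformations that preserve all rational differential invariants of $T$, see \cite{Ma,CD}. Our main result is the following.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every non-scalar shift and every $N$, all $T$-invariant rational functions on $\cP_N$ are constant. Thus the Galois groupoid of $T$ consists of all local transformations preserving $ds$ and $\omega$. The invariant rational functions on the fiber product $\cP_N\times_s\cP_N$ over the $s$-line are constant as well.
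\end{theorem}

\subsection{Solutions}
A \emph{difference field} will mean an extension $\Omega$ of $K=\CC(s)$ with a $\CC$-automorphism $\sigma$ such that $\sigma(s)=s+1$. The field of meromorphic functions of $s$ is an example. A \emph{solution} is a point $y\in X(\Omega)$ lying over $s$ such that $\sigma(y)=T(y)$. It is \emph{generic} if $K(y)$ has transcendence degree $2g$ over $K$.

\begin{theorem}\label{thm:solutions}
Under the same assumptions, let $y$ be a generic solution in $\Omega$.
\begin{enumerate}[(i)]
\item Over any difference subfield of $\Omega$, the transcendence degree of $y$ is $0$ or $2g$.
\item There is no tower of difference subfields $K=L_0\subset\dots\subset L_r\supset K(y)$ in which each step either has transcendence degree less than $2g$, or is generated by a solution of $\sigma(f)=af$, where $a\in\mathcal G(L_{i-1})$ and $\mathcal G$ is a complex algebraic group.
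\item Suppose that $d/ds$ extends to a derivation of $\Omega$ commuting with $\sigma$. Then $2g$ coordinates of $y$ forming a transcendence basis, together with all their derivatives, are algebraically independent over the field generated by $s$ and the $\sigma$-invariant elements of $\Omega$.
\item Generic solutions that are pairwise algebraically independent over $K$ are algebraically independent over $K$.
\end{enumerate}
\end{theorem}

In (ii), the choice $\mathcal G=\mathrm{GL}_k$ gives linear systems of any size, and $\mathcal G$ may also be an abelian variety. Steps of the first kind include algebraic extensions and all discrete Painlev\'e equations of second order in the variable $s$.

\section{Spectral Curves}\label{sec:curves}

In this section $u\in\Theta$ is fixed. In case (A) it is a non-zero multiple of $v$. In case (B) it satisfies no integral linear relation other than multiples of the Fuchs relation.

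\subsection{The Surface}
Put $P(z)=\prod_i(z-z_i)$. Let $\Sigma$ be the Hirzebruch surface compactifying the total space of $\Omega^1(\sum z_i)$, with the tautological form $\lambda=y\,dz/P$. Put $y_{ij}=P'(z_i)u_{ij}$. Let $B$ be the affine space of polynomials
\[
F=y^m+\sum_{k=1}^ma_k(z)y^{m-k},\qquad\deg a_k\leq k(n-2),\qquad F(z_i,y)=\prod_j(y-y_{ij})^{m_{ij}},
\]
which in case (B) are also required to have multiplicity $m_{ij}$ at $(z_i,y_{ij})$. It contains the characteristic polynomial of every Higgs bundle with residues in $O_i(u)$.

Let $S$ be obtained from $\Sigma$ by blowing up, one after another, the points $y=y_{ij}$ on the proper transform of the fiber $z=z_i$. Denote by $E_{ij}$ the total exceptional divisors, by $H$ the class of $y=0$, and by $\Phi$ the class of a fiber. Let $D_0$ be the section at infinity and $D_i=\Phi-\sum_jE_{ij}$. The form $d\lambda$ has divisor $-2D_0-\sum_{i\geq1}D_i$. The class
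\[
C=mH-\sum m_{ij}E_{ij}
\]
satisfies $C^2=2g-2$ and is orthogonal to $D_0,\dots,D_n$. Since the union of the $D_i$ is connected, a member of $|C|$ either contains it or is disjoint from it. The members of the second kind form the space $B$. On such a member, $d\lambda$ identifies the normal bundle with the dualizing sheaf $K_C$. As $H^1(S,\cO)=0$, we get
\begin{equation}\label{eq:tangent}
T_CB\simeq H^0(C,K_C),\qquad \delta F\mapsto\delta\lambda=-\frac{\delta F\,dz}{P\,F_y},\qquad\text{and dually}\qquad T^*_CB\simeq H^1(C,\cO).
\end{equation}

By the \emph{spectral curve} of $F$ we mean the curve $F=0$ on $\Sigma$ in case (A), and the member of $|C|$ in case (B). In case (A) the two curves are isomorphic if the first one is smooth over the points $z_i$. Let $B^\circ\subset B$ be the set of smooth spectral curves. A \emph{discriminant component} is a component of $B\setminus B^\circ$ of codimension one. Finally, put
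\[
w=\sum v_{ij}E_{ij}.
\]
The divisor $w|_C$ has degree zero.

\subsection{Degenerations and Monodromy}

\begin{lemma}\label{lem:nodes}
The space $B$ has dimension $g$, the system $|C|$ has no base points, and the general spectral curve is smooth and connected of genus $g$. The general spectral curve in a discriminant component is irreducible, and its only singularity is one node. In case (A) there is a discriminant component for which this node does not lie over any $z_i$.
\end{lemma}

\begin{proof}
\emph{Case (B).} The space $B$ is non-empty because $M_u$ is. If a factor of $F$ has the root $y_{ij}$ with multiplicity $k_{ij}$ over $z_i$, the residue theorem gives $\sum k_{ij}u_{ij}=0$. Hence $(k_{ij})$ is proportional to $(m_{ij})$, and since the $m_{ij}$ are coprime, all spectral curves are integral. The dualizing sheaf of an integral Gorenstein curve of positive genus is globally generated. So \eqref{eq:tangent} and Bertini's theorem give the first assertion.

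Over a general point of a discriminant component, the normalizations $f:\tilde C\to S$ vary in a family. If $\xi$ is the variation of $f$ along a tangent vector, then $\delta\lambda=\pm d\lambda(\xi,df)$. This form is holomorphic on $\tilde C$ and vanishes where $df$ does. Such forms span a space of dimension $g-1$, while $\tilde C$ has genus at most $g-1$. Hence its genus is $g-1\geq1$, and $df$ has no zeros because $K_{\tilde C}$ has no base points. The only singularity is therefore one node.

\emph{Case (A).} By Lagrange interpolation, with the Fuchs relation for $a_1$, the space $B$ is non-empty. The quotients $\delta F/P$ form the space
\[
\mathfrak B=\bigoplus_{k=2}^my^{m-k}\,\CC[z]_{\leq k(n-2)-n}
\]
of dimension $g$. Since $g\geq2$, it contains $1$ and $z$, and it contains $y$ if $m\geq3$. The same is true in the chart at $z=\infty$. Consider the pairs $(F,p)$ where $p\in\Sigma$ is a singular point of $F=0$.

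If $p$ is not over any $z_i$ and $m\geq3$, then $p$ imposes three independent linear conditions on $F$. These pairs form an irreducible variety of dimension $g-1$. Any $F/P$ can be made singular at $p$ by adding a combination of $1,z,y$, which does not change its Hessian determinant. The coefficient of $y^{2m-2}$ in this determinant is $m(m-1)qq''-m^2q'^2$, where $q=1/P$. At a pole of $q$ its leading coefficient is a non-zero multiple of $m(m-2)$. So $p$ is a node for a general pair.

If $m=2$, write $F=(y+a_1/2)^2-Q(z)$. Then $p$ lies on the fixed curve $2y+a_1=0$ and imposes two conditions, which again gives an irreducible variety of dimension $g-1$. The point $p$ is a node when $(Q/P)''\neq0$. This holds in general, since $Q(z_i)\neq0$ for some $i$, the shift being non-scalar.

If $p=(z_i,y_0)$, then $y_0$ is a multiple root of $F(z_i,y)$, and the only condition is $F_z(p)=0$. It defines a hyperplane in $B$. For $m\geq3$, adding a multiple of $(y-y_0)P$ changes $F_{yz}(p)$ and no other derivative of order at most two. For $m=2$ we have $F_{yy}=2$, and adding a multiple of $(z-z_i)P$ changes $F_{zz}(p)$ alone. So again $p$ is a node in general.

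Thus the general spectral curve is smooth, and the general curve $F$ of a discriminant component has only nodes. Nodes are isolated, so the pairs of the first kind do project onto a discriminant component. Each node $p$ of $F$ moves with $F$, and differentiation shows that the tangent hyperplane to the component is $\{(\delta F/P)(p)=0\}$. Different singular points give different hyperplanes, so there is only one node. Factors of $F$ of degrees $k$ and $m-k$ would meet in $(n-2)k(m-k)\geq2$ points, counted with multiplicity. Hence both the smooth and the one-nodal curves are irreducible. The absence of base points follows as in case (B).
\end{proof}

\begin{theorem}\label{thm:monodromy}
The monodromy group of $H^1(C,\CC)$ over $B^\circ$ is Zariski dense in $\Sp_{2g}$. In particular, there is at least one discriminant component.
\end{theorem}

\begin{proof}
We first show that the monodromy is irreducible, by an argument in the spirit of \cite{CG}. Let $\phi:S\to\PP^g$ be given by $|C|$. In the variety of triples $(C,p,q)$ with $p,q\in C$, let $Y_1$ be the open set where $C\in B^\circ$, and $Y_2$ the open set where $\phi(p)\neq\phi(q)$. The latter is a $\PP^{g-2}$-bundle over an open subset of $S\times S$. Let $Y$ be a smooth projective compactification of $Y_1\cup Y_2$. It is rational, so $H^2(Y,\CC)$ is spanned by divisor classes. These are generated by pullbacks from the two copies of $S$ and from $|C|$, and by divisors in $Y\setminus Y_2$.

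By the global invariant cycle theorem \cite[4.1.1]{De1}, every endomorphism of $H^1(C,\CC)$ commuting with the monodromy is induced by the restriction to $C\times C$ of a class in $H^2(Y,\CC)$. The pullbacks induce zero. Since $\phi|_C$ is the canonical map, the other divisors restrict to combinations of the diagonal and, if $C$ is hyperelliptic, the graph of its involution. They induce scalars. The monodromy is semisimple \cite[4.2.6]{De1}, hence irreducible.

The group $\pi_1(B^\circ)$ is generated by loops around discriminant components. By Lemma~\ref{lem:nodes} they act by transvections. A Lie subalgebra of $\mathfrak{sp}_{2g}$ that acts irreducibly and is generated by logarithms of transvections equals $\mathfrak{sp}_{2g}$ \cite[5.11]{De2}.
\end{proof}

\subsection{The Translation Vector}

\begin{lemma}\label{lem:torsion}
For a very general $C\in B^\circ$, the class of $w|_C$ has infinite order, and its multiples are Zariski dense in the Jacobian. Moreover, let $C^*$ be the complement in $C$ of the points over $z_1,\dots,z_n$. Then no class in $H^1(C^*,\CC)$ with residue divisor $w|_C$ is invariant under the monodromy over a Zariski open subset of $B^\circ$.
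\end{lemma}

\begin{proof}
We first list the irreducible curves $\Gamma$ with $\Gamma\cdot C=0$. Suppose that $\Gamma\neq D_0$ is not in a fiber. Then $\Gamma\sim kH+a\Phi-\sum k_{ij}E_{ij}$, where $k>0$, $a\geq0$, $k_{ij}\geq0$ and $\sum_jk_{ij}\leq k$, and
\[
\Gamma\cdot C=(n-2)mk+ma-\sum m_{ij}k_{ij}.
\]
If this vanishes, then $a=0$, $\sum_jk_{ij}=k$ for all $i$, and \eqref{eq:basic} is an equality. This is impossible in case (A). In case (B) the residue theorem gives $\sum k_{ij}u_{ij}=0$, so $\Gamma$ is proportional to $C$, contradicting $C^2>0$. Hence $\Gamma$ is one of $D_0,\dots,D_n$ or, in case (A), a curve $E_{ij}-E_{ij'}$ with $v_{ij}=v_{ij'}$.

Suppose that $Nw|_C$ is principal for all $C\in B^\circ$. Blow up the $2g-2$ base points of a general pencil in $|C|$. On the resulting fibered surface, $Nw$ is equivalent to a combination of components of fibers. By Lemma~\ref{lem:nodes}, a fiber lying in $B$ consists of one component of multiplicity one and of curves orthogonal to $C$. Since all fibers are equivalent, we may assume that the combination involves only curves orthogonal to $C$ and components of the single fiber not in $B$. The exceptional curve over a base point is orthogonal to $w$ and meets just one component of that fiber. So the components through base points do not occur, and the others are orthogonal to $C$. Thus $Nw$ is a combination of the curves listed above.

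Choose $i$ such that $v_{ij}$ takes two different values $c,c'$. Let $\zeta$ be the average of the $E_{ij}$ with $v_{ij}=c$ minus the average of those with $v_{ij}=c'$. It is orthogonal to all the listed curves, but $\zeta\cdot w=c'-c\neq0$. This contradiction shows that $w|_C$ has infinite order for very general $C$. The very general Jacobian is simple by Theorem~\ref{thm:monodromy}, and density follows.

For the last assertion, shrink the base so that the family $\mathcal C^*$ of the curves $C^*$ has a finite \'etale multisection. The Leray spectral sequence then shows that invariant classes come from $H^1(\mathcal C^*,\CC)$. Since $\mathcal C^*$ is open in a projective bundle over the rational surface $S$, this group is spanned by logarithmic differentials of units. So $w|_C$ would be a complex, hence a rational, linear combination of principal divisors. This contradicts the first assertion.
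\end{proof}

\section{Flat Coordinates near the Autonomous Limit}\label{sec:limit}

\subsection{The Family}
Introduce parameters $(\hbar,\tau)$ and put
\[
\rho=\tau v+\hbar\theta\quad\text{in case (A)},\qquad\qquad\rho=\theta+\tau v\quad\text{in case (B)}.
\]
Let $\cX$ be the moduli space, over an open subset of the $(\hbar,\tau)$-plane, of irreducible $\hbar$-connections with residues in $O_i(\rho)$. Irreducible objects are stable, so $\cX$ is quasi-projective and has universal families \'etale locally \cite[Theorem~4.7]{Si}. The transformation $T$ covers $(\hbar,\tau)\mapsto(\hbar,\tau+\hbar)$. Put $s=\tau/\hbar$.

For all but countably many $\tau$, Section~\ref{sec:curves} applies to $u=\rho|_{\hbar=0}$. After finitely many values of $\tau$ are removed, the spaces $B$ and $B^\circ$ form smooth families $\cB\supset\cB^\circ$ over the $\tau$-line. Let $\cX_0=\{\hbar=0\}$, let $h:\cX_0\to\cB$ be the characteristic polynomial, and put $\cJ=h^{-1}(\cB^\circ)$.

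\begin{lemma}\label{lem:family}
The space $\cX$ is smooth over the $(\hbar,\tau)$-plane. The space $\cJ$ is the family of Jacobians $J=\operatorname{Pic}^{g-1+m}(C)$, and its general point has a trivial underlying bundle. The map $T$ is an isomorphism between Zariski neighborhoods of $\cJ$, and it acts on $J$ as translation by $w|_C$.
\end{lemma}

\begin{proof}
Deformations are governed by the complex $\mathcal End\,E\to\mathcal K$, where $\mathcal K$ is the sheaf of logarithmic forms whose residues are tangent to the conjugacy classes. By Serre duality its $\mathbb H^2$ is dual to the space of horizontal endomorphisms, which is $\CC$. So obstructions are detected on the determinant, where they vanish by the Fuchs relation.

By \cite{BNR}, Higgs bundles with a given integral spectral curve are the direct images of torsion-free sheaves of rank one on it. In case (A) the residues are cyclic matrices whenever the curve is smooth over the $z_i$. In case (B), the surface $S\setminus\bigcup D_i$ is obtained near $z=z_i$ by adjoining the function $\prod_j(y-y_{ij})/(z-z_i)$. This function acts on $E$ exactly when the residue is semisimple, so the correspondence holds with the curve on $S$. The bundle $E$ is trivial if and only if $H^0(E(-1))=0$, that is, off a theta divisor.

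The conditions of Section~\ref{sub:T} hold near $\cJ$ for $T$ and its inverse. At $\hbar=0$, the block $c$ at $z_i$ corresponds to the part of $C$ on which $z-z_i$ has divisor $\sum_{v_{ij}=c}E_{ij}|_C$. This gives the last assertion.
\end{proof}

We replace $\cX$ by its connected component containing $\cJ$. Dividing $\nabla$ by $\hbar$ identifies $\cX$ birationally with a discrete Schlesinger system over the field of constants $\Bbbk=\CC(\hbar)$. Its indices are $\theta+sv$ in case (A) and $\theta/\hbar+sv$ in case (B). In both cases it comes from the same system as $X$ by an extension of constants. In case (B) this is because $\theta$ and $\theta/\hbar$ are both generic points of $\Theta$ over $\mathbb Q(z_1,\dots,z_n)$.

On a geometrically irreducible variety, the existence of a non-constant rational invariant does not depend on the field of constants. Indeed, an invariant over a larger field specializes to one over a finite extension, and one then takes symmetric functions of its conjugates. \emph{It is therefore enough to prove Theorem~\ref{thm:main} for $\cX$ over $\Bbbk$.}

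\subsection{The First-Order Obstruction}
We now use the analytic topology. From here on, $d$ denotes the differential with $\hbar$ and $\tau$ fixed. Let $U\subset\cB^\circ$ be a polydisc with $\tau$ as one of its coordinates, and let $\cJ_U=h^{-1}(U)$. By \eqref{eq:tangent}, the algebra $H^\bullet(\cJ_U,\cO)$ is the algebra of holomorphic forms on $U$ relative to $\tau$.

Let $\hat\cO$ be the $\hbar$-adic completion of $\cO_\cX$, and let $\beta:H^q(\cO)\to H^{q+1}(\cO)$ be the obstruction to lifting a class from $\cX_0$ modulo $\hbar^2$. It is a derivation, it kills functions of $\tau$, and $\beta^2=0$.

\begin{lemma}\label{lem:beta}
On $\cJ_U$ we have $\beta=\kappa\,d$, where $\kappa\neq0$ is an absolute constant.
\end{lemma}

\begin{proof}
Since $\beta$ is a derivation of square zero, it suffices to check this on functions. Fix $\tau$ and a fiber $J$. The lifts of the points of $J$ to $\CC[\hbar]/\hbar^2$ form a torsor over $J$ under the tangent bundle of $\cX_0$ at fixed $\tau$. The class $\beta(f)|_J$ is obtained by applying $df\circ dh$ to the class of this torsor.

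Let $L\in J$, and write a lift locally as $\nabla=\Psi+\hbar\Psi_1-\hbar\,d_z$. Let $e$ be an eigenvector of $\Psi$ and $e^*$ the dual eigencovector. The formula
\[
\nabla^{\mathrm{ab}}e=e^*(d_ze-\Psi_1e)\,e
\]
defines a meromorphic connection on the eigenline, and hence on $L$. It does not depend on the trivialization, because $e^*[\Psi,\cdot\,]e=0$. If $\Psi_1$ is changed by a local deformation whose residues are tangent to the conjugacy classes, then $\nabla^{\mathrm{ab}}$ changes by $-\delta\lambda$. By the local form of \eqref{eq:tangent}, this form is holomorphic on $C$.

Over a small disc in $\PP^1$ all line bundles $L$ are isomorphic, and any two lifts differ by such a deformation. So the polar parts of $\nabla^{\mathrm{ab}}$ depend neither on $L$ nor on the lift. Therefore $-dh$ maps the torsor of lifts to the $H^0(C,K_C)$-torsor of connections on $L$ with these polar parts. After a base point is chosen, this is the torsor of holomorphic connections on line bundles of degree zero, the universal vector extension of the Jacobian. Its class in $H^1(C,\cO)\otimes H^0(C,K_C)$ is the Serre duality tensor, up to normalization \cite{MM}.
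\end{proof}

\subsection{The Coordinates}
Write $\cO_\tau$ for holomorphic functions of $\tau$ alone. We identify $H^1(\cJ_U,\CC)$ with $H^1(C,\CC)$, and with $H_1(C,\CC)$ by Poincar\'e duality.

\begin{theorem}\label{thm:flat}
\begin{enumerate}[(i)]
\item $H^0(\cJ_U,\hat\cO)=\cO_\tau[[\hbar]]$.
\item For every $\gamma\in H^1(\cJ_U,\CC)$ there is a multivalued section $\ell_\gamma$ of $\hat\cO$ with additive periods $\hbar\gamma$. It is unique up to $\cO_\tau[[\hbar]]$. It can be chosen so that its value at $\hbar=0$ is a fixed non-zero multiple of $\oint_{\tilde\gamma}\lambda$, where $\tilde\gamma\in H_1(C^*,\CC)$ lifts $\gamma$.
\item As $\gamma$ runs through a basis, the forms $d\ell_\gamma$ are a frame of the relative cotangent bundle over $\hat\cO[\hbar^{-1}]$. Under continuation in $\cB^\circ$ this frame has the monodromy of $H^1(C,\CC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
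The constant term $f$ of a global section satisfies $\beta(f)=0$, so it lies in $\cO_\tau$. Subtracting it, dividing by $\hbar$ and repeating proves (i).

Let $c$ be a \v Cech $1$-cocycle of $\hat\cO$ for a fine Stein covering. The class of $c$ modulo $\hbar$ is killed by $\beta$. By Lemma~\ref{lem:beta} and the Poincar\'e lemma, it equals $\beta(f)$ for some function $f$. Hence $f$ lifts to a $0$-cochain $f_0$ with $\hbar c-\delta f_0=\hbar^2c_1$, where $c_1$ is again a cocycle. Iterating, we obtain $\hbar c=\delta(f_0+\hbar f_1+\cdots)$. Applied to a constant cocycle representing $\gamma$, this gives $\ell_\gamma$, and uniqueness follows from (i). The differential of the constant term is $\pm\kappa^{-1}$ times the image of $\gamma$ in $H^1(C,\cO)$. By \eqref{eq:tangent}, this image is the functional $\delta\lambda\mapsto\oint_\gamma\delta\lambda$, up to a fixed factor. This proves (ii).

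For (iii), fix a fiber $J$ and choose a basis whose first $g$ elements span $H^{1,0}(J)$. For the last $g$ elements, the forms $d\ell_\gamma$ modulo $\hbar$ give a basis of the cotangent space of $B$. For the first $g$ elements they vanish along $J$. So, with $\tau$ fixed, $\ell_\gamma=\mathrm{const}+\hbar\varphi_\gamma$ modulo the square of the ideal of $J$. Here $\varphi_\gamma$ is a multivalued holomorphic function on $J$ with periods $\gamma$, and so $d\varphi_\gamma=\gamma$. The components of all $d\ell_\gamma$ along the Jacobians are divisible by $\hbar$. It follows that the determinant of the $d\ell_\gamma$ is $\hbar^g$ times a unit. The statement on monodromy follows from uniqueness.
\end{proof}

We call $(d\ell_\gamma)$ the \emph{flat frame}. An identity between formal series with meromorphic coefficients can be continued analytically term by term, and we do so below without comment.

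\section{The Galois Groupoid}\label{sec:groupoid}

\subsection{Invariant Tensors}

\begin{lemma}\label{lem:tensors}
Every $T$-invariant rational function on $\cP_0$ or on $\cP_0\times_s\cP_0$ belongs to $\Bbbk$.
\end{lemma}

\begin{proof}
Consider a $T$-invariant rational field of lines in a direct sum of relative tensor bundles. Its saturation $\cL$ is a line bundle on $\cX$. On a very general fiber $J$, the bundle $\cL|_J$ is invariant under a Zariski dense group of translations, by Lemmas~\ref{lem:torsion} and~\ref{lem:family}. Hence it lies in $\operatorname{Pic}^0(J)$.

After multiplication by a common power of $\hbar$, the coordinates in the flat frame give homomorphisms $f_a:\cL\to\hat\cO$ over $\cJ_U$, one of which, say $f_1$, is non-zero modulo $\hbar$. On a very general $J$ it is a non-zero section of a line bundle in $\operatorname{Pic}^0(J)$, so it has no zeros. After shrinking $U$, the ratios $f_a/f_1$ are sections of $\hat\cO$. They lie in $\cO_\tau[[\hbar]]$ by Theorem~\ref{thm:flat}(i).

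Continue these relations along loops in $B^\circ$, for a very general $\tau$. Since $\cL$ is single-valued, the line with coordinates $(f_a/f_1)$ is stable under the monodromy. By Theorem~\ref{thm:monodromy} it is stable under the symplectic group of the intersection form. Applied to the line spanned by $\omega$, this shows that $\omega$ is proportional to the intersection form in the flat frame. Thus every $T$-invariant line is stable under the symplectic group of $\omega$. Taking determinants, we get the same for $T$-invariant subbundles of any rank.

Let $f$ be an invariant function on $\cP_0$. Consider the pairs $(a,b)$ of polynomials of a fixed large degree in $2g$ tangent vectors such that $a=fb$ on symplectic bases. They form a $T$-invariant subbundle, which is therefore stable under the symplectic group. So $f$ is constant on the fibers of $\cP_0\to\cX$. The line spanned by $(1,f)$ then shows that $df=0$, so $f\in\Bbbk(s)$. Invariance under $s\mapsto s+1$ gives $f\in\Bbbk$.

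The same proof works on the fiber square of $\cX$ over the $(\hbar,\tau)$-plane. Lemma~\ref{lem:beta} and Theorem~\ref{thm:flat}(i) hold there because the torsor of lifts is the product of the two torsors. The flat frame is pulled back from the factors, and its monodromy is dense in $\Sp_{2g}\times\Sp_{2g}$. Consequently the only non-trivial proper abelian subvarieties of a very general $J\times J'$ are the two factors. The translation has infinite order on each factor, so it again has dense orbits.
\end{proof}

\subsection{Invariant Vector Fields and Connections}
Given a $T$-invariant rational vector field or connection on $\cX$, let $\Pi$ be the union of those components of its polar divisor that do not lie in $\cX_0$. Then $\Pi\cap\cJ$ is a proper closed $T$-invariant subset of $\cJ$. By Lemma~\ref{lem:torsion} it misses the very general fiber. As $\cJ\to\cB^\circ$ is proper,
\begin{equation}\label{eq:poles}
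h(\Pi\cap\cJ)\ \text{ is a proper closed subset of }\cB^\circ .
\end{equation}
Over a polydisc $U$ outside this subset, our object has coefficients in $\hat\cO[\hbar^{-1}]$. In the next two proofs we work near a very general value of $\tau$.

\begin{lemma}\label{lem:field}
There is no $T$-invariant rational vector field $\xi$ over $\Bbbk$ with $\xi(s)=1$.
\end{lemma}

\begin{proof}
Rescale $\xi$ so that $\xi(\tau)=1$; we have $\xi(\hbar)=0$. Choose $\tilde\gamma$ and $\ell_\gamma$ linearly in $\gamma$. The series $\xi(\ell_\gamma)$ is single-valued on $\cJ_U$, so it equals some $c(\gamma)\in\cO_\tau[[\hbar]][\hbar^{-1}]$.

Continuation along a loop with monodromy $\mu$ takes $\ell_\gamma$ to $\ell_{\mu\gamma}+r$, where $r\in\cO_\tau[[\hbar]]$. It takes $\tilde\gamma$ to $\widetilde{\mu\gamma}+\epsilon$, where $\epsilon$ is a combination of small circles around the punctures of $C^*$. Applying $\xi$, we get
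\begin{equation}\label{eq:cocycle}
c(\gamma)=c(\mu\gamma)+\partial_\tau r .
\end{equation}
By Theorem~\ref{thm:flat}(ii), $r|_{\hbar=0}=\kappa'\oint_\epsilon\lambda$ for a constant $\kappa'\neq0$. Define a functional on $H_1(C^*,\CC)$ by sending $\tilde\gamma$ to the coefficient of $\hbar^0$ in $c(\gamma)$, and a small circle $\epsilon$ to $\kappa'\partial_\tau\oint_\epsilon\lambda$. By \eqref{eq:cocycle} it is monodromy invariant. The residue divisor of $\lambda$ is $\sum u_{ij}E_{ij}|_C$, and $\partial_\tau u=v$. So the residue divisor of our functional is a non-zero multiple of $w|_C$. This contradicts Lemma~\ref{lem:torsion}.
\end{proof}

\begin{lemma}\label{lem:connection}
There is no $T$-invariant rational affine connection along the fibers of $s$.
\end{lemma}

\begin{proof}
Suppose that there is one. By \eqref{eq:poles} and Theorem~\ref{thm:flat}(i), its Christoffel symbols in the flat frame depend only on $\hbar$ and $\tau$. They form a monodromy invariant tensor of order three. This tensor vanishes, because $-1\in\Sp_{2g}$. So the flat frame is horizontal.

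Fix $\tau$ and a discriminant component $\Delta$; in case (A) take one whose node is not over any $z_i$. Let $U'\subset B$ be a small polydisc around a general point of $\Delta$, and let $f=0$ be the equation of $\Delta$ in it. By \eqref{eq:poles}, we may assume that $\Pi$ does not meet $h^{-1}(U'\setminus\Delta)$. We claim that it does not meet $h^{-1}(U')$ either.

The fibers of $h$ over $\Delta\cap U'$ are compactified Jacobians of irreducible nodal curves. They are irreducible, and $h$ is smooth at the points given by line bundles. So $\Pi$ cuts out on $h^{-1}(U')$ the divisor of $f^k$ for some $k\geq0$. Choose local equations $p_a$ of $\Pi$ with $p_a\equiv f^k$ modulo $\hbar$. Then $p_a/p_b\equiv1+\hbar c_{ab}$ modulo $\hbar^2$, for a cocycle $c$, and
\[
\beta(f^k)=\pm f^k[c]\qquad\text{in } H^1(h^{-1}(U'),\cO).
\]
Let $\mathcal C\to U'$ be the family of spectral curves, and let $\mathcal N$ be a line bundle on it of relative degree $g+m$. The Abel map $p\mapsto\mathcal I_p\otimes\mathcal N$ is holomorphic from $\mathcal C$ to $h^{-1}(U')$, also at the nodes. By \eqref{eq:tangent}, the pullback of $[c]$ is a $1$-form holomorphic on all of $U'$. By Lemma~\ref{lem:beta}, off $\Delta$ it equals $\pm\kappa k\,df/f$. Hence $k=0$, as claimed.

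Take a small disc in $\cX_0$ that $h$ maps isomorphically to a transversal to $\Delta$, and extend it to a family of discs depending on $\hbar$. For small $\hbar\neq0$ the connection is holomorphic on the disc, so it has a single-valued fundamental matrix $Y$. Along the boundary circle, the flat frame is a formal fundamental matrix $\hat Y$. Its monodromy $\mu$ is a non-trivial transvection, because the nodal curve is irreducible.

The matrices $\hat Y^{\pm1}$ and the connection have poles of finite order in $\hbar$. Let $\hat Y_N$ be a truncation of $\hat Y$ at a sufficiently high order. It still has monodromy $\mu$, and $\hat Y_N^{-1}Y$ satisfies a linear equation with coefficients $O(\hbar)$ along one turn of the circle. The transport matrix of this equation is thus $1+O(\hbar)$. But it equals $\mu^{-1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $N\geq2$, and we extend the constants to $\bar\Bbbk$. The Lie algebra of $G_N$ consists of the Hamiltonians
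\[
\bigoplus t^a\Sym^jV,\qquad j\geq1,\quad 2\leq a+j\leq N+1 .
\]
Thus $G_N=\Sp(V)\ltimes U_N$, where $U_N$ is unipotent and corresponds to the terms of positive weight $2a+j-2$. The part of weight one is $tV\oplus\Sym^3V$. It generates the Lie algebra of $U_N$, since
\[
\{\Sym^3V,\Sym^jV\}=\Sym^{j+1}V,\qquad\{tV,t^{a}\Sym^{j+1}V\}=t^{a+1}\Sym^jV .
\]
Indeed, in both cases the left side is non-zero and the right side is irreducible. So $U_N/[U_N,U_N]$ is the sum of two non-isomorphic irreducible modules, $V$ and $\Sym^3V$.

The field of $T$-invariants on $\cP_N$ is stable under $G_N$, so it is the function field of a $G_N$-variety. By Lemma~\ref{lem:tensors}, its $G_N$-invariant elements are constant. By Rosenlicht's theorem this variety has a dense orbit $G_N/G'$, see \cite[\S\S1--2]{PV}. We obtain a $T$-invariant rational reduction of $\cP_N$ to the subgroup $G'$, and we must show that $G'=G_N$.

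By Lemma~\ref{lem:tensors}, $G'$ maps onto $\Sp(V)$. Let $W$ be $V$ or $\Sym^3V$. The image of $G'$ in the quotient $\Sp(V)\ltimes W$ is either the whole group or a Levi subgroup. In the second case it fixes a point of the affine space $W$, so the associated affine bundle has a $T$-invariant rational section. This section is unique, since by Lemma~\ref{lem:tensors} the difference of two such sections would be an $\Sp(V)$-invariant vector of $W$. It is therefore defined over $\Bbbk$. For $W=V$ it is a vector field with $\xi(s)=1$. For $W=\Sym^3V$ it is a field of $2$-jets of Darboux charts modulo linear maps, and hence an affine connection along the fibers. Both are excluded, by Lemmas~\ref{lem:field} and~\ref{lem:connection}.

So the image of $G'\cap U_N$ in $U_N/[U_N,U_N]$ is a submodule that maps onto both summands. It is the whole module. As $U_N$ is nilpotent, $G'\supset U_N$, and so $G'=G_N$.

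For $\cP_N\times_s\cP_N$ we get in the same way a subgroup of $G_N\times G_N$. It maps onto each factor, by what we just proved, and onto $\Sp(V)\times\Sp(V)$, by Lemma~\ref{lem:tensors}. Its unipotent radical therefore maps onto each copy of $U_N$. The abelianization of $U_N\times U_N$ has four pairwise non-isomorphic irreducible summands, so the subgroup is again the whole group. \qed

\section{Transcendence of Solutions}\label{sec:solutions}

\begin{lemma}\label{lem:orbit}
Let $G_N$ act on a quasi-projective variety $Q$, all of whose orbits have dimension at least $e$. Let $q$ be an $\Omega$-point of the associated bundle $\cP_N\times^{G_N}Q$ that lies over a generic solution $y$ and satisfies $\sigma(q)=T(q)$. Then $q$ has transcendence degree at least $e$ over $K(y)$. The same holds for $G_N\times G_N$ and a pair of independent generic solutions.
\end{lemma}

\begin{proof}
The Zariski closure of $q$ over $\CC$ is $T$-invariant and dominates $X$. Its fiber, read in a general frame $r\in\cP_N$, is a subvariety $Z(r)\subset Q$ whose dimension is the transcendence degree in question. The Chow coordinates of $Z(r)$ are $T$-invariant rational functions of $r$. By Theorem~\ref{thm:main}, $Z(r)$ does not depend on $r$. It is therefore stable under $G_N$. The proof for pairs is the same.
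\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solutions}]
We extend $\sigma$ to the algebraic closure of $\Omega$, and replace all subfields by their algebraic closures when convenient.

(i) Let $Y$ be the locus of $y$ over an algebraically closed difference subfield, and suppose that its dimension $e$ satisfies $0<e<2g$. Then $\sigma(Y)=T(Y)$. Let $Q$ be the variety of $N$-jets of $e$-dimensional submanifolds of $V$ at $0$, and let $q$ be the $N$-jet of $Y$ at $y$. Since $Y$ is defined over a finitely generated field, the transcendence degree of $q$ is bounded independently of $N$.

Given a jet in $Q$, choose a linear form $l$ that does not vanish on its tangent space and whose Hamiltonian vector is not in that space. For $1\leq k\leq N$, the flow of $l^{k+1}$ fixes the $(k-1)$-jet and moves the $k$-jet. So all orbits in $Q$ have dimension at least $N$. This contradicts Lemma~\ref{lem:orbit}.

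(ii) By (i), in such a tower there is a step $L\subset L'$, with both fields algebraically closed, at which the transcendence degree of $y$ drops from $2g$ to $0$. It cannot be of the first kind. So $L'$ is algebraic over $L(f)$, where $\sigma(f)=af$. The fraction field of $L'\otimes_LL'$ is a difference field containing two independent copies $L'_1,L'_2$ of $L'$. The element $c=f_1^{-1}f_2$ is fixed by $\sigma$. The solution $y_2$ has transcendence degree $2g$ over $L_1'$ and is algebraic over $L'_1(c)$. Adjoining the coordinates of $c$ one at a time lowers this degree by at most one at each step, which contradicts (i).

(iii) Let $Q$ be the space of $N$-jets of maps $t\mapsto x(t)\in V$ with $x(0)=0$. It is a single orbit of dimension $2gN$. Apply Lemma~\ref{lem:orbit} to $q=(y,y',\dots,y^{(N)})$. This gives independence over $K$. The field $K(q)$ is then the function field of a quotient of $\cP_N$, so its $\sigma$-invariants are $\CC$. A difference subfield is linearly disjoint from $\Omega^\sigma$ over its own invariants, as one sees by applying $\sigma$ to a shortest linear relation. The claim follows.

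(iv) Let $y_1,\dots,y_k$ be a minimal dependent set, with $k\geq3$. By (i), the locus of $(y_1,y_2)$ over the algebraic closure of $K(y_3,\dots,y_k)$ is a generically finite correspondence. Its $N$-jet at $(y_1,y_2)$ has transcendence degree bounded independently of $N$. Let $Q$ be the variety of $N$-jets of invertible maps $(V,0)\to(V,0)$. The symplectic jets act freely on $Q$, so the dimensions of the $G_N\times G_N$-orbits tend to infinity with $N$. Since $y_1,y_2$ are independent over $K$, this contradicts Lemma~\ref{lem:orbit}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Spectral Types without Multiplicities}
For $m=2$ and $n\geq5$ we get the discrete Garnier systems, of order $2(n-3)$. For $n=3$ and $m\geq4$ we get systems of order $(m-1)(m-2)$. They generalize the equation d-$P(A_2^{(1)*})$ of \cite{DST}, which is the case $m=3$, and their Fuchsian systems have no continuous deformation parameter. In both families our theorems hold for all indices, including resonant ones. In particular, they hold for every elementary Schlesinger transformation.

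\subsection{Systems of Order Four}
Case (B) covers all basic types with $g=2$. Among them are
\[
21,21,111,111,\qquad 31,22,22,1111,\qquad 22,22,22,211,
\]
which underlie the Fuji--Suzuki, Sasano and matrix Painlev\'e~VI systems. These systems are often written as coupled Painlev\'e equations. By Theorem~\ref{thm:solutions}(i), for generic indices no algebraic change of variables decouples their discrete Schlesinger dynamics, even into triangular form.

\subsection{A Solution that is not Generic}
The condition on $y$ in Theorem~\ref{thm:solutions} cannot be dropped, even for generic indices. Take the tensor product of a Gauss hypergeometric system, a ${}_3F_2$ system with three other poles, and a scalar system. Its spectral type is $33,33,33,222,222,42$, which is basic. Generic indices of this type all arise in this way. Schlesinger transformations act on the factors separately, and the factors are rigid. So these products give a solution that is algebraic over $K$.

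\section{Conclusions}
Discrete Schlesinger systems of order at least four preserve no algebraic structure beyond their independent variable and their symplectic form. We proved this for all indices when the spectral type has no multiplicities, and for generic indices in every basic type. Their generic solutions are therefore new transcendents: they are not reducible to linear or lower-order difference equations, and they satisfy no algebraic differential equation.

We have not treated special indices for types with multiplicities, or types whose multiplicities have a common divisor. Nor have we classified the non-generic solutions, which would require an analysis of more degenerate spectral curves. The proof uses little about the linear problem beyond Section~\ref{sec:curves} and Lemmas~\ref{lem:family} and~\ref{lem:beta}. It would be interesting to establish their analogues for irregular, $q$-difference and elliptic linear problems.

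\end{document}
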